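# Sharp symplectic embeddings into cotangent disk bundles of flat Klein bottles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the ECH capacities of the cotangent disk bundle of every flat Finsler Klein bottle. We prove that they are a complete obstruction to embedding disjoint unions of concave toric domains, in particular ellipsoids and ball packings. We deduce a closed formula for the Gromov width for every flat Riemannian metric. For the metric studied by Miranda and Ramos the width is $1+1/\sqrt2$, which corrects the value $1$ stated in their paper.

## 1. Introduction

Let $T^2=\mathbb R^2/\mathbb Z^2$, and give $T^*T^2$ the Liouville form $p\,dx+q\,dy$. The cotangent bundle of the Klein bottle $K$ is the quotient of $T^*T^2$ by the free involution
$$\sigma(x,y,p,q)=(-x,\;y+\tfrac12,\;-p,\;q).$$
Call a subset of the $(p,q)$-plane *symmetric* if it is invariant under $p\mapsto -p$. Throughout, $\Omega$ is a symmetric compact convex set with nonempty interior, and
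$$D_\Omega=(T^2\times\Omega)/\sigma .$$
Translating $\Omega$ vertically does not change $D_\Omega$ up to symplectomorphism.

These domains include the unit cotangent disk bundles of all flat Finsler metrics on $K$, reversible or not. Every flat Riemannian Klein bottle is isometric to some $K_{a,b}=(K,a^2dx^2+b^2dy^2)$. Its disk bundle $D^*K_{a,b}$ corresponds to the ellipse $p^2/a^2+q^2/b^2\le1$.

### Previous results

Miranda and Ramos [MR] treat $K_{1,1}$. They give a combinatorial model for the ECH chain complex of its unit cotangent bundle. From it they derive a lattice path formula for the ECH capacities and an obstruction to embedding toric domains. They embed ellipsoids arbitrarily close to $E(1,2)$. They also state that ECH capacities do not suffice to determine the Gromov width, and that the width is $1$.

For an arbitrary Riemannian metric on $K$, Beiner [Be, Prop. 4.10] proved that the ECH capacities are finite and satisfy a Weyl law. I know of no exact computation beyond [MR].

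For flat tori the ECH capacities were computed by Hutchings [H1]; see also [ZZ]. Gromov widths for certain metrics on $S^2$ and $\mathbb RP^2$ are computed in [FR, FRV]. Cristofaro-Gardiner [CG] proved that ECH capacities are sharp for embeddings of concave toric domains into convex toric domains; see also [CMM]. The targets $D_\Omega$ are not toric.

### New results

Let $h_\Omega(\nu)=\max_{\xi\in\Omega}\langle\nu,\xi\rangle$ be the support function, and let $V$ denote mixed area. For a convex polygon $Q$,
$$V(Q,\Omega)=\tfrac12\sum_e h_\Omega(\nu_e),$$
where $\nu_e$ is the outward normal to the edge $e$, with the same length as $e$. Points and segments count as polygons, and a segment has two edges. Write $\#Q=|Q\cap\mathbb Z^2|$.

**Theorem A.** *For every $\Omega$ and every $k\ge0$, the $k$-th ECH capacity is*
$$c_k(D_\Omega)=\min\{V(Q,\Omega): Q\text{ a symmetric convex lattice polygon},\ \#Q\ge 2k+1\}.$$

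For the round disk, $V(Q,\Omega)$ is the length of half of $\partial Q$, and Theorem A is a reformulation of the formula in [MR].

Write $tZ$ for $Z$ with its symplectic form multiplied by $t$. Say that $Z$ *almost embeds* into $W$ if $tZ$ embeds symplectically into $\operatorname{int}W$ for all $0<t<1$. Let $B(r)$ be the closed four-ball of capacity $r$. Let $2a$ and $2b$ be the width and height of $\Omega$, and let $w_\nu$ be its weights, defined in §3.

**Theorem B.** *Let $Z$ be a finite disjoint union of concave toric domains, with weights $z_i$. The following are equivalent.*

1. *$Z$ almost embeds into $D_\Omega$.*
2. *$c_k(Z)\le c_k(D_\Omega)$ for all $k$.*
3. *$Z\sqcup Z$ almost embeds into $T^2\times\Omega$.*
4. *Every finite subfamily of the balls of capacities $a,b,b,b,b,(w_\nu),(z_i)$ almost embeds, disjointly, into $B(a+2b)$.*

**Theorem C.** *For all $a,b>0$, the Gromov width is*
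$$c_{\rm Gr}(D^*K_{a,b})=\min\Big\{2a,\ 2b,\ \frac{a+b+\sqrt{a^2+b^2}}2\Big\}.$$
*In particular, $c_{\rm Gr}(D^*K_{1,1})=1+1/\sqrt2$. Moreover, for every $N\ge2$, a union of $N$ equal balls with the same total volume as $D^*K_{1,1}$ almost embeds into $D^*K_{1,1}$.*

Theorem C contradicts the Gromov width stated in [MR]. Section 8 locates the gap in that argument and gives an independent elementary proof that the width is at least $\sqrt2$.

No theorem of [MR] is used, and we make no claim about their description of the differential. The equivalence of (1), (3) and (4), and Theorem C, do not depend on Theorem A.

## 2. Quoted results

**ECH capacities** [H1, H3]. They are monotone under embeddings and satisfy $c_k(tZ)=tc_k(Z)$. For disjoint unions,
$$c_k\Big(\bigsqcup Z_i\Big)=\max_{\sum k_i=k}\sum c_{k_i}(Z_i).$$
For balls, $c_{d(d+1)/2}(B(r))=dr$. For the polydisk with factors of areas $A$ and $A'$,
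$$c_k\le nA+mA'\qquad\text{whenever } k\le mn+m+n. \tag{2.1}$$
The capacities of a Liouville domain form the ECH spectrum of its boundary, which is continuous in the contact form. Suppose that form is nondegenerate, $c_1(\xi)$ is torsion and $c_k<\infty$. Then $c_k$ is the action of a nullhomologous ECH generator of ECH index $2k$.

**Triangles and concave domains** [CCFHR, Theorem 1.4, Remark 1.6, Lemma 1.8]. A *triangle of size $r$* is an image of $\operatorname{conv}\{0,re_1,re_2\}$ under $GL_2(\mathbb Z)$ and a translation. If $T$ is such a triangle, then $\operatorname{int}B(r)$ embeds into $T^2\times\operatorname{int}T$ (the Traynor trick).

A concave toric domain is the preimage, under the moment map of $\mathbb C^2$, of the region under the graph of a continuous convex function $f$ on $[0,A]$, with $f>0$ on $[0,A)$ and $f(A)=0$. Up to measure zero, this region decomposes canonically into triangles. Their sizes $z_i$ are the *weights*. For a finite disjoint union $Z$ of such domains,
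$$c_k(Z)=\sup\Big\{\sum d_iz_i:\ d_i\in\mathbb Z_{\ge0},\ \sum d_i(d_i+1)\le 2k\Big\}. \tag{2.2}$$

**Ball packings.** Call a nonnegative vector $(\mu;x_1,x_2,\dots)$ a *packing vector* if every finite subfamily of the balls $B(x_i)$ almost embeds disjointly into $B(\mu)$. Its *square* is $\mu^2-\sum x_i^2$. The following facts are due to McDuff–Polterovich, Biran, Li–Liu, Li–Li, McDuff and Hutchings; see [MS, §1.2], [H2] and [BP, §2].

* **(P1)** A nonnegative vector is a packing vector if and only if its square is nonnegative and $\sum m_ix_i\le d\mu$ for every exceptional class $dL-\sum m_iE_i$ with $d>0$ in a blowup of $\mathbb CP^2$. Such classes satisfy $m_i\ge0$, $\sum m_i^2=d^2+1$ and $\sum m_i=3d-1$. The class of an iterated symplectic blowup of $\mathbb CP^2$ is a packing vector.
* **(P2)** A nonnegative vector is a packing vector if and only if $\sum m_ix_i\le d\mu$ for all nonnegative integers with $\sum m_i(m_i+1)\le d(d+3)$. In particular, packing vectors form a convex cone.
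* **(P3)** A *Cremona move* adds $\mu-x_i-x_j-x_l$ to each of $\mu,x_i,x_j,x_l$. It is an involution that preserves the square and the set of packing vectors. A nonnegative vector is *reduced* if $\mu$ is at least the sum of the three largest $x_i$. A reduced vector with nonnegative square is a packing vector.

**Singular inflation.** An *orthogonal configuration* is a finite union of embedded symplectic spheres, without triple points, whose intersections are transverse and symplectically orthogonal. We use the following result of McDuff and Opshtein [MO, Lemma 1.2.11, with Definition 1.2.4 and Example 1.2.5], applied to a large multiple of $A$.

* **(I)** Let $S$ be an orthogonal configuration in a symplectic blowup $(M,\omega)$ of $\mathbb CP^2$. Let $A\in H^2(M;\mathbb Q)$ satisfy $A^2>0$ and $A\cdot[\omega]>0$. Suppose $A$ is nonnegative on all exceptional classes and on all spheres of $S$. Then there is a family of symplectic forms $\omega_\kappa$, $\kappa\ge0$, nondegenerate on the spheres of $S$, with $\omega_0=\omega$ and $[\omega_\kappa]=[\omega]+\kappa A$.

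## 3. Weights

We express the weight expansion of [Mc, CCFHR, CG] through support functions. In this section $\Omega$ may have empty interior.

Every primitive $\nu\in\mathbb Z^2$ off the axes is uniquely a sum $\nu'+\nu''$, where $\{\nu',\nu''\}$ is a basis of $\mathbb Z^2$ in the same closed quadrant as $\nu$. These are the *parents* of $\nu$ in the Stern–Brocot tree. Its children are $\nu+\nu'$ and $\nu+\nu''$. With $h=h_\Omega$, put
$$w_\nu=w_\nu(\Omega)=h(\nu')+h(\nu'')-h(\nu)\ge0,$$
$$T_\nu=\{\xi:\ \langle\nu',\xi\rangle\le h(\nu'),\ \langle\nu'',\xi\rangle\le h(\nu''),\ \langle\nu,\xi\rangle>h(\nu)\}.$$
Thus $T_\nu$ is a triangle of size $w_\nu$ with one closed side removed.

The *weights of $\Omega$* are the $w_\nu$ with $\nu_1>0$. **All sums and lists indexed by $\nu$ are restricted to $\nu_1>0$.** Let $R$ be the smallest axis-parallel rectangle containing $\Omega$. Its sides are $2a$ and $2b$.

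**Lemma 3.1.** *The $T_\nu$ with $\nu_1>0$ lie in $\{p>0\}$. Together with their mirror images they partition $R\setminus\Omega$.*

*Proof.* For a point $\xi$, the set $G=\{\nu\in\mathbb R^2:\langle\nu,\xi\rangle>h(\nu)\}$ is an open convex cone not containing $0$. We have $\xi\in R\setminus\Omega$ exactly when $G$ is nonempty and misses the axes, that is, lies in one open quadrant. We have $\xi\in T_\nu$ exactly when $G$ contains $\nu$ and neither of its parents.

If $\xi\in T_\nu$, then $G$ lies strictly between the parents of $\nu$. So $\xi\in R\setminus\Omega$, and every other primitive vector of $G$ is a descendant of $\nu$. Hence $\nu$ is unique.

Conversely, if $\xi\in R\setminus\Omega$, a primitive vector of $G$ with least $|\nu_1|+|\nu_2|$ has no parent in $G$.

Finally, if $\xi\in T_\nu$ had $\nu_1>0$ and $p\le0$, symmetry would give $(-\nu_1,\nu_2)\in G$. This is impossible because $G$ lies in one quadrant. ∎

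Consequently
$$\operatorname{area}\Omega=4ab-\sum w_\nu^2. \tag{3.1}$$

Let $Q$ be a symmetric convex lattice polygon of width $m$ and height $n$. Then $m$ is even and the $w_\nu(Q)$ are integers. Counting lattice points in Lemma 3.1 gives
$$\#Q=(m+1)(n+1)-\sum w_\nu(Q)\big(w_\nu(Q)+1\big). \tag{3.2}$$
The quantities $a,b,w_\nu$ are additive under Minkowski sums. Polarizing (3.1) therefore gives
$$V(Q,\Omega)=mb+na-\sum w_\nu(Q)\,w_\nu(\Omega). \tag{3.3}$$

Weights do not increase along the tree. Indeed, since $\nu''+(\nu+\nu')=2\nu$,
$$w_\nu-w_{\nu+\nu'}=h(\nu'')+h(\nu+\nu')-2h(\nu)\ge0. \tag{3.4}$$

Each $w_\nu$ is continuous in $\Omega$, and by (3.1) so is $\sum w_\nu^2$. Thus the weight sequence is continuous in the $\ell^2$ norm.

The same holds for a concave toric domain. Allowing zeros, its weights are $g(\nu)-g(\nu')-g(\nu'')$ for $\nu$ in the first quadrant, where $g(\nu)$ is the minimum of $\langle\nu,\cdot\rangle$ on the graph of $f$. Their squares sum to twice the area under the graph.

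## 4. Proof of Theorem A

### 4.1 The lower bound

Both sides of Theorem A are monotone and homogeneous in $\Omega$. So we may assume that $0\in\operatorname{int}\Omega$ and that $\partial\Omega$ is smooth with positive curvature. We may also assume $c_k(D_\Omega)<\infty$. Fix $L>c_k(D_\Omega)$.

Let $\widetilde Y=T^2\times\partial\Omega$ and $Y=\widetilde Y/\sigma$. The contact structure on $\widetilde Y$ has a $T^2$-invariant trivialization $\tau$, so $c_1$ is torsion on $Y$.

For each primitive $\nu$, consider the torus over the point of $\partial\Omega$ with outward normal $\nu$. It is a Morse–Bott family of Reeb orbits of class $\nu$ and action $h_\Omega(\nu)$. These are all the simple orbits.

Perform the usual Morse–Bott perturbation up to action $2L$, using a Morse function on each circle of orbits [Bo; HS, §11]. Maxima give elliptic orbits, whose iterates in this action range have $CZ_\tau=1$. Minima give hyperbolic orbits with $CZ_\tau=0$.

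We make the perturbation $\sigma$-invariant, as in [MR]. Only the two tori with $\nu=(0,\pm1)$ are preserved by $\sigma$, and on them we use the function $-\cos4\pi x$. The $\sigma$-invariant orbits, at $x=0$ and $x=\frac12$, are then hyperbolic.

The perturbed form descends to $Y$. A further small perturbation makes it nondegenerate without changing its orbits of action below $L$. Its $k$-th spectral value is the action of a nullhomologous generator $\alpha$ with $I(\alpha)=2k$. Let $\tilde\alpha$ be the full preimage of $\alpha$. It is a nullhomologous orbit set in $\widetilde Y$.

**The index doubles.** Compute $I=c+Q+CZ^I$ using any trivialization over $\alpha$ and its pullback to $\tilde\alpha$. Taking preimages of representing surfaces doubles the relative Chern number and the relative self-intersection number.

An orbit with two lifts contributes twice to the Conley–Zehnder term upstairs. An orbit $\gamma$ with connected preimage is hyperbolic. So it has multiplicity one in $\alpha$, and its preimage contributes $CZ(\gamma^2)=2CZ(\gamma)$. Hence $I(\tilde\alpha)=4k$.

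**The polygon.** The classes of the orbits in $\tilde\alpha$ sum to zero. So there is a convex lattice polygon $Q$ whose edge with outward normal $\nu$ has lattice length equal to the total multiplicity of the orbits of class $\nu$.

For the trivialization $\tau$, the relative Chern number of $\tilde\alpha$ is $0$ and its relative self-intersection number is $2\operatorname{area}Q$ [HS, §11]. This computation is topological and depends only on the total multiplicity on each torus. The Conley–Zehnder term is at most the lattice perimeter of $Q$. Pick's formula now gives
$$4k=I(\tilde\alpha)\le 2(\#Q-1),$$
so $\#Q\ge2k+1$.

**Symmetry.** Since $\tilde\alpha$ is $\sigma$-invariant, $Q$ has a vertical axis of symmetry. We show that this axis contains a lattice point.

Let $K_+\subset Y$ be the Klein bottle over the top point of $\Omega$. Since $\sigma$ reverses the normal coordinate $p$, each of the two hyperbolic orbits in $K_+$ has mod 2 intersection number $1$ with $K_+$. Every other simple orbit of action below $L$ has intersection number $0$. As $[\alpha]=0$, the generator $\alpha$ contains both hyperbolic orbits or neither.

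Each of these contributes $1$ to the length of the top edge of $Q$. Each copy of the elliptic orbit in $K_+$ contributes $2$. So the top edge has even length, possibly zero, and its midpoint is a lattice point. After a lattice translation, $Q$ is symmetric.

Finally, the action of $\alpha$ is half that of $\tilde\alpha$. It therefore equals $V(Q,\Omega)$ up to an error that tends to zero with the perturbation. This proves the lower bound.

### 4.2 A triangle

**Lemma 4.1.** *Let $\Gamma=\{|p|\le q\le H\}$. If $j\ge0$ is an integer and $2k+1\le(j+1)^2$, then $c_k(D_\Gamma)\le jH$.*

*Proof.* The formulas
$$\zeta_1=\sqrt{(q+p)/\pi}\;e^{\pi i(y+x)},\qquad \zeta_2=\sqrt{(q-p)/\pi}\;e^{\pi i(y-x)}$$
embed $T^2\times\operatorname{int}\Gamma$ symplectically into $(B(2H)\setminus0)/\pm1$. They take $\sigma$ to $(\zeta_1,\zeta_2)\mapsto(i\zeta_2,i\zeta_1)$, which is unitarily conjugate to $\operatorname{diag}(i,-i)$. Thus $\operatorname{int}D_\Gamma$ embeds into the smooth part of $B(2H)/\mathbb Z_4$.

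Replace an arbitrarily small neighborhood of the singular point by a rescaled $A_3$ Milnor fiber. The result is a Liouville domain with boundary $\partial B(2H)/\mathbb Z_4$. Hence $c_k(D_\Gamma)$ is at most the $k$-th spectral value of this lens space.

To compute that value, diagonalize the action and approximate the ball by irrational ellipsoids. The quotient then has two simple Reeb orbits $\gamma_1,\gamma_2$. Both are elliptic, with action close to $H/2$. The generator $\gamma_1^r\gamma_2^s$ is nullhomologous exactly when $r\equiv s\pmod4$. The differential vanishes by parity.

By Taubes' isomorphism [Ta] and the computation for metrics of positive scalar curvature [KM, §36.1], the ECH of a lens space in each homology class is a single tower $\mathbb F_2[U,U^{-1}]/U\mathbb F_2[U]$. So the nullhomologous generators, ordered by degree, satisfy $U\alpha_l=\alpha_{l-1}$. Since $U$ decreases action, $\alpha_0=\emptyset$, and the spectrum lists the actions of these generators in increasing order.

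The number of pairs with $r\equiv s\pmod 4$ and $r+s=2l$ is $l+1$ for even $l$, and $l$ for odd $l$. In the round limit there are therefore $\lceil(j+1)^2/2\rceil\ge k+1$ generators of action at most $jH$. ∎

### 4.3 The upper bound

We pack the complement of $D_\Omega$ in $D_\Gamma$. Packing a complement to bound capacities from above is also the method used for convex toric domains in the appendix of [CG].

**Proposition 4.2.** *Let $k,m,n,d_\nu$ be nonnegative integers with $m$ even and $2k+\sum d_\nu(d_\nu+1)\le mn+m+n$. Then*
$$c_k(D_\Omega)+\sum d_\nu w_\nu\le mb+na .$$

*Proof.* Write $m=2M$ and $H=2a+2b$. Translate $\Omega$ so that $R=[-a,a]\times[2a,H]$. The triangle $\Gamma$ of Lemma 4.1 contains the following sets, which have disjoint interiors:

* $\Omega$, and the triangles $T_\nu$ with $\nu_1>0$;
* the symmetric triangle $\Theta=\{2|p|\le q\le2a\}$;
* the triangle $\{a\le p\le q\le H\}$, of size $a+2b$;
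* the triangle $\{p\le a,\ p\le q\le2p\}$, of size $a$.

The quotient by $\sigma$ is injective on $\{p>0\}$. So the $T_\nu$ and the last two triangles give disjoint open balls in $D_\Gamma$.

We claim that $c_{M^2}(D_\Theta)\ge2Ma$. Let $Q$ be a symmetric convex lattice polygon. Summing over the edges of $\Theta$ gives $V(Q,\Theta)=al$, where $l=h_Q(0,1)+h_Q(2,-1)$. An integer translate of $Q$ lies in $\{2|p|\le q\le l\}$. If $l\le2M-1$, then
$$\#Q\le1+1+3+3+\dots+(2M-1)+(2M-1)=2M^2.$$
The claim now follows from §4.1.

Put $j=2M+n$, and define $k'$ by
$$2k'=2k+\sum d_\nu(d_\nu+1)+2M^2+(M+n)(M+n+1)+M(M+1).$$
The identity
$$(j+1)^2=(2M+1)(n+1)+2M^2+(M+n)(M+n+1)+M(M+1)$$
shows that $2k'+1\le(j+1)^2$. Monotonicity, the disjoint union formula and Lemma 4.1 give
$$c_k(D_\Omega)+\sum d_\nu w_\nu+2Ma+(M+n)(a+2b)+Ma\le(2M+n)(2a+2b).$$
This simplifies to the stated inequality. ∎

Now let $Q$ be a symmetric convex lattice polygon with $\#Q\ge2k+1$. Take $m,n$ to be its width and height, and $d_\nu=w_\nu(Q)$. By (3.2) the proposition applies. By (3.3) it gives $c_k(D_\Omega)\le V(Q,\Omega)$. This completes the proof of Theorem A. ∎

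## 5. A numerical criterion

Let $v=(v_j)$ be the combined list of the weights $w_\nu$ of $\Omega$ and $z_i$ of $Z$. We will show that each condition of Theorem B is equivalent to the following.

> **(∗)** For all nonnegative integers $m,n,d_j$ with $m$ even and $\sum d_j(d_j+1)\le mn+m+n$, one has $\sum d_jv_j\le mb+na$.

**(1) ⇒ (3).** Each component of $Z$ is simply connected, so an embedding has two disjoint lifts.

**(3) ⇒ (∗).** The set $T^2\times\operatorname{int}R$ embeds into the polydisk with factors of areas $2a$ and $2b$. By (3), Lemma 3.1 and the Traynor trick, two copies of any finite subfamily of the $B(v_j)$ almost embed disjointly into this polydisk. Apply (2.1) with $k=\sum d_j(d_j+1)$ to obtain $2\sum d_jv_j\le 2mb+2na$.

**(2) ⇒ (∗).** Split $(d_j)$ as $(d_\nu),(d_i)$, and put $2k=\sum d_i(d_i+1)$. Then $\sum d_iz_i\le c_k(Z)\le c_k(D_\Omega)$. Now apply Proposition 4.2.

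**(∗) ⇒ (2).** Let $Q$ attain the minimum in Theorem A, and suppose $\sum d_i(d_i+1)\le2k$. By (3.2), condition (∗) applies with $m,n$ the width and height of $Q$ and $d_\nu=w_\nu(Q)$. By (3.3) it gives $\sum d_iz_i\le V(Q,\Omega)$. Now use (2.2).

The equivalence of (4) and (∗) is the next lemma. Exponents in vectors denote repeated entries.

**Lemma 5.1.** *Condition (∗) holds if and only if $(a+2b;a,b^{\times4},v)$ is a packing vector.*

*Proof.* Given integers $(d;m_0,\dots,m_4)$, set
$$n=d-m_0,\qquad m=2d-\sum_{i=1}^4m_i,\qquad \Delta=\sum_{i=1}^4(m_i-n/2)^2.$$
Direct expansion gives
$$d(a+2b)-m_0a-b\sum_{i=1}^4m_i=mb+na,$$
$$d^2-\sum_{i=0}^4m_i^2=mn-\Delta,\qquad 3d-\sum_{i=0}^4m_i=m+n.$$
In particular, $\Delta$ is a nonnegative integer.

Suppose the vector is a packing vector, and let $m,n,d_j$ be as in (∗). Take
$$(d;m_0,\dots,m_4)=\big(\tfrac m2+n;\ \tfrac m2,\ \lceil\tfrac n2\rceil^{\times2},\ \lfloor\tfrac n2\rfloor^{\times2}\big).$$
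This tuple has the given values of $m$ and $n$, and $\Delta\in\{0,1\}$. The number
$$d(d+3)-\sum_{i=0}^4m_i(m_i+1)=mn+m+n-\Delta$$
is even, so it is the largest even integer not exceeding $mn+m+n$. It is therefore at least $\sum d_j(d_j+1)$, and (P2) gives (∗).

Conversely, assume (∗). We verify (P1). The square of the vector is $4ab-\sum v_j^2$. Take a finite subfamily of $v$ with sum of squares $S$, and let $\kappa>\sqrt{S/(4ab)}$. For large $N$, condition (∗) applies to this subfamily with
$$d_j=\lfloor Nv_j\rfloor,\qquad m=2\lceil\kappa Na\rceil,\qquad n=2\lceil\kappa Nb\rceil.$$
Letting $N\to\infty$ gives $S\le4\kappa ab$. Letting $\kappa$ decrease gives $S\le4ab$. So the square is nonnegative.

Now let $(d;m_0,\dots,m_4,(d_j))$ be an exceptional class with $d>0$. We must show that $\sum d_jv_j\le mb+na$. Since $(1;1)$ and $(2;0,1^{\times4})$ are packing vectors, $m,n\ge0$. Also
$$\sum d_j^2=mn+1-\Delta,\qquad\sum d_j=m+n-1.$$
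If $\Delta\ge1$, the Cauchy–Schwarz inequality gives
$$\sum d_jv_j\le\sqrt{mn}\,\sqrt{4ab}\le mb+na.$$
If $\Delta=0$, then $m=2d-2n$ is even and $\sum d_j(d_j+1)=mn+m+n$, so (∗) applies. ∎

It remains to prove (∗) ⇒ (1).

## 6. Constructing the embeddings

We follow the blowup and inflation strategy of McDuff [Mc] and Cristofaro-Gardiner [CG], using a compactification of $D_\Omega$ by a tree of spheres.

Call $Z$ *regular* if, for each component, the closure of the complement of its moment region in the quadrant is a Delzant polygonal region with rational vertices. Call a symmetric convex polygon $P$ *regular* if it is Delzant, has rational vertices, and has an edge on each side of its bounding rectangle.

These regions are obtained from the quadrant, respectively the rectangle, by successively chopping corners. The sizes of the chops are the nonzero weights; for $P$ each chop occurs together with its mirror image. Any $Z$ or $\Omega$ can be approximated by regular ones: first approximate by rational polygons, then create the required edges and resolve the corners by arbitrarily small cuts.

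### 6.1 The compactification

**Lemma 6.1.** *Let $P$ be regular, with width $2a$, height $2b$ and weights $w_\nu$. For all small $\delta>0$ there is an iterated symplectic blowup $X_\delta$ of $\mathbb CP^2$ with class*
$$A_\delta=(a+2b-\delta;\ a-\delta,\ b,\ b,\ b-\delta,\ b-\delta,\ (w_\nu)).$$
*It contains an orthogonal configuration $\Sigma$, whose dual graph is a tree, such that $X_\delta\setminus\Sigma$ is symplectomorphic to an open subset of $\operatorname{int}D_P$.*

*Proof.* Center the bounding rectangle $R$ at the origin. Its toric manifold is a product $S_1\times S_2$ of spheres of areas $2a$ and $2b$, with cylindrical coordinates $(x,p)$ and $(y,q)$. The involution $\sigma$ extends as a half-turn of each sphere. The axis is horizontal for $S_1$ and vertical for $S_2$.

Let $F:S_1\to[-a,a]$ generate the rotation about that horizontal axis. Then $(S_1\times S_2)/\sigma$ is a toric orbifold with moment map $u_\pm=(F\pm q)/2$ and moment polygon
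$$|u_++u_-|\le a,\qquad|u_+-u_-|\le b.$$
The four vertices correspond to the four singular points, all of which lie in $\{p=0\}$.

Put $\ell=a+b-\delta$ and make the toric cuts $|u_\pm|\le\ell/2$. The new polygon is a square of side $\ell$ with its corners chopped by $a-\delta,\ b-\delta,\ a-\delta,\ b-\delta$. It is Delzant.

A square of side $\ell$ with one chop of size $a-\delta$ is also a triangle of size $a+2b-\delta$ with two chops of size $b$. So the toric manifold of this octagon is a blowup of $\mathbb CP^2$ with class
$$(a+2b-\delta;\ a-\delta,b,b,b-\delta,b-\delta).$$

The part $\{p\ne0\}$ of the orbifold is identified with $\{p>0\}\subset S_1\times S_2$. It carries a second toric structure, with moment map $(p,q)$. Use this structure to chop the right half of $R$ down to the right half of $P$. These chops are blowups of sizes $w_\nu$. They take place in $\{p\ge p_0\}$ for some $p_0>0$, because $P$ has top and bottom edges. For small $\delta$ they are therefore disjoint from the four cuts. Call the result $X_\delta$.

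Let $\Sigma$ consist of:

* the chain of spheres over the nonhorizontal edges of the right half of $P$;
* the two spheres coming from $q=\pm b$;
* the four spheres created by the cuts.

Each sphere $q=\pm b$ meets one end of the chain and two of the last four spheres. So the dual graph is a tree. Every intersection occurs at a vertex of one of the two toric structures, so it is orthogonal. Finally,
$$X_\delta\setminus\Sigma=\operatorname{int}D_P\cap\{|F|+|q|<\ell\}.\qquad∎$$

### 6.2 Embedding in the complement of a tree

**Lemma 6.2.** *Let $S$ be an orthogonal configuration in a closed symplectic four-manifold $(M,\eta_0)$. Let $\eta_s$, $s\in[0,1]$, be a smooth family of symplectic forms, nondegenerate on the spheres of $S$. Near $S$, let $\tau_s=r_s\eta_0$, where $r_s$ is a smooth family of positive locally constant functions with $r_0=1$. Suppose $\eta_s$ and $\tau_s$ give each sphere the same area.*

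*Then there is a smooth family of symplectic forms $\eta'_s$ with $\eta'_0=\eta_0$, $[\eta'_s]=[\eta_s]$, and $\eta'_s=\tau_s$ on a fixed neighborhood of $S$.*

*Proof.* We modify $\eta_s$ in three steps. Each step is trivial at $s=0$, and all estimates are uniform in $s$.

*Step 1: the double points.* At a double point the two tangent planes are $\tau_s$-orthogonal, and $\eta_s$ is positive on each. Hence $\eta_s\wedge\tau_s>0$ there. So near that point all convex combinations of $\eta_s$ and $\tau_s$ are symplectic and positive on both branches.

In local coordinates $\zeta$, the radial primitive $\beta_s$ of $\tau_s-\eta_s$ is $O(|\zeta|)$. Let $\chi=\psi(\varepsilon\log|\zeta|)$, where $\psi$ takes values in $[0,1]$, equals $1$ on $(-\infty,-2]$ and vanishes on $[-1,\infty)$. Then
$$\eta_s+d(\chi\beta_s)=(1-\chi)\eta_s+\chi\tau_s+O(\varepsilon).$$
For small $\varepsilon$ this form is symplectic and positive on $S$. We may thus assume that $\eta_s=\tau_s$ near the double points.

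*Step 2: along the spheres.* On each sphere $S_i$ apply Moser's argument, relative to small disks around the double points. Extend the resulting isotopy to $M$ and pull back. Now $\eta_s$ and $\tau_s$ agree on $TS_i$.

There is a unique automorphism of $TM|_{S_i}$ that is the identity on $TS_i$, acts by a positive scalar on the normal quotient, and pulls $\eta_s$ back to $\tau_s$. It sends the $\tau_s$-orthogonal complement of $TS_i$ to the $\eta_s$-orthogonal complement. It is the identity at $s=0$ and near the double points.

By the tubular neighborhood theorem, this automorphism is the derivative of an ambient isotopy fixing $S_i$, supported away from the other spheres. After pulling back, $\eta_s=\tau_s$ on $TM|_S$.

*Step 3: a neighborhood.* Let $\rho$ be the distance to $S_i$. The fiberwise radial primitive $\beta_s$ of $\tau_s-\eta_s$ is $O(\rho^2)$ and vanishes near the double points. Let $\chi$ be a cutoff at scale $\rho\sim\varepsilon$. Then $d(\chi\beta_s)=O(\varepsilon)$. Adding these forms to $\eta_s$, for small $\varepsilon$, gives $\eta_s'$. ∎

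**Proposition 6.3.** *Let $(X,\omega)$ be an iterated blowup of $\mathbb CP^2$ with rational class $(\mu;x)$. Let $\Sigma\subset X$ be an orthogonal configuration whose dual graph is a tree. Let $Z$ be regular, with weights $z$. If $A=(\mu;x,z)$ is a packing vector with positive square, then $Z$ almost embeds into $X\setminus\Sigma$.*

*Proof.* For small $\varepsilon>0$, embed the components of $\varepsilon Z$ in disjoint Darboux balls in $X\setminus\Sigma$. Remove them by toric cuts. This is an iterated blowup. It produces $(\widehat X,\widehat\omega)$, of class $(\mu;x,\varepsilon z)$, and an orthogonal configuration $C$ with $\widehat X\setminus C=X\setminus\varepsilon Z$.

The class $A$ agrees with $[\widehat\omega]$ on the spheres of $\Sigma$, and with $[\widehat\omega]/\varepsilon$ on those of $C$. Also $A\cdot[\widehat\omega]\ge A^2>0$. So (I) applies to $S=\Sigma\sqcup C$. The forms $\omega_\kappa/(1+\kappa)$ have classes
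$$\Big(\mu;\ x,\ \frac{\varepsilon+\kappa}{1+\kappa}\,z\Big).$$

Fix $t\in(\varepsilon,1)$. After reparametrizing, we obtain symplectic forms $\eta_s$ of classes $(\mu;x,t_sz)$, with $\eta_0=\widehat\omega$, $t_0=\varepsilon$ and $t_1=t$. By Lemma 6.2 we may assume that
$$\eta_s=\widehat\omega\ \text{ near }\Sigma,\qquad \eta_s=(t_s/\varepsilon)\,\widehat\omega\ \text{ near }C.$$

Define $\bar\omega_s$ on $X$ to be $\eta_s$ on $X\setminus\varepsilon Z$, and $(t_s/\varepsilon)\omega$ on a neighborhood of $\varepsilon Z$. This is a smooth family of symplectic forms. It starts at $\omega$ and equals $\omega$ near $\Sigma$. Its class is constant, since $H_2(X)$ is generated by cycles avoiding the Darboux balls. Moreover, $(X\setminus\Sigma,\bar\omega_1)$ contains $tZ$.

Write $\frac d{ds}\bar\omega_s=d\beta_s$. The forms $\beta_s$ are closed near $\Sigma$, and $H^1(\Sigma;\mathbb R)=0$. After subtracting exact forms, we may assume they vanish near $\Sigma$. Moser's isotopy is then the identity near $\Sigma$. It identifies $(X\setminus\Sigma,\bar\omega_1)$ with $(X\setminus\Sigma,\omega)$. ∎

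### 6.3 Proof of (∗) ⇒ (1)

First suppose that $Z$ and $\Omega=P$ are regular. Let $A_0$ be the vector of Lemma 6.1 with $\delta=0$. By Lemma 5.1, $(A_0,z)$ is a packing vector.

For small rational $\delta>0$, Lemma 6.1 and (P1) show that $(A_\delta,0)$ is a packing vector with positive square. For rational $t\in(0,1)$,
$$t(A_0,z)+(1-t)(A_\delta,0)=(A_{(1-t)\delta},\,tz).$$
This is a packing vector by convexity. Its square is positive, because both vectors on the left lie in the closed forward light cone and the second lies in its interior.

By Proposition 6.3, $tZ$ almost embeds into $X_{(1-t)\delta}\setminus\Sigma\subset\operatorname{int}D_P$. Letting $t\to1$ proves (1) in the regular case.

In general, fix a rational $\varepsilon>0$. By the $\ell^2$-continuity noted in §3, there are regular $P$ and $Z'$, arbitrarily close to $\Omega$ and $Z$, whose data satisfy
$$\|v'-v\|_2+|a'-a|+|b'-b|<\varepsilon.$$
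For $m,n,d_j$ as in (∗) we have $\sum d_j^2\le mn+m+n\le(m+n)^2$. Therefore
$$\sum d_jv'_j\le mb+na+(m+n)\|v'-v\|_2\le m(b'+\varepsilon)+n(a'+\varepsilon).$$

The polygon $P^+=P+[-\varepsilon,\varepsilon]^2$ is regular and has the same weights as $P$. The last inequality is (∗) for the pair $(P^+,Z')$. Thus $Z'$ almost embeds into $D_{P^+}$.

Translate so that $0\in\operatorname{int}\Omega$. Given $t<1$, we can arrange that $tZ\subset Z'$ and $P^+\subset t^{-1}\Omega$. After rescaling, $t^2Z$ almost embeds into $D_\Omega$. This proves (1) and completes the proof of Theorem B. ∎

## 7. Proof of Theorem C

For $K_{a,b}$ we have $h_\Omega(\nu)=\sqrt{a^2\nu_1^2+b^2\nu_2^2}$. The two largest weights are
$$w=w_{(1,\pm1)}=a+b-\sqrt{a^2+b^2}.$$
By (3.4), all other weights are at most $\max\{w_{(2,1)},w_{(1,2)}\}$.

### 7.1 The Gromov width

**Upper bound.** Suppose $B(r)$ almost embeds. Apply (∗) with coefficient $1$ on $r$ and $(m,n)=(0,2)$ or $(2,0)$. This gives $r\le2a$ and $r\le2b$.

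Next take $(m,n)=(2,2)$, with coefficient $2$ on $r$ and $1$ on one copy of $w$. This gives
$$r\le a+b-\frac w2=\frac{a+b+\sqrt{a^2+b^2}}2.$$

**Lower bound.** A Cremona move on three entries $b$ takes $(a+2b;a,b^{\times4})$ to $(b+2a;b,a^{\times4})$. Exchanging $a$ and $b$ only permutes the $w_\nu$. So condition (4) is symmetric in $a$ and $b$, and after scaling we may assume $b=1\le a$.

Suppose first that $1\le a\le4/3$, and put $r=a+1-w/2$. Both $r$ and $w$ increase with $a$. At $a=4/3$ they equal $2$ and $2/3$. We must show that
$$(a+2;\ r,\ a,\ 1^{\times4},\ w,\ w,\dots)$$
is a packing vector, where the dots stand for the remaining weights.

By (3.1) its square is $\pi a-r^2$. Since $r$ is a positive convex function of $a$, the square is concave in $a$. It is positive at $a=1$ and at $a=4/3$, hence on the whole interval.

Cremona moves on $(r,a,1)$, then $(1,1,1)$, then $(1,w,w)$ give successively
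$$\big(2+\tfrac w2;\ 1^{\times4},\ \tfrac w2,\ 2-r,\ w,\ w,\dots\big),$$
$$\big(1+w;\ 1,\ (\tfrac w2)^{\times4},\ 2-r,\ w,\ w,\dots\big),$$
$$\big(1;\ 1-w,\ (\tfrac w2)^{\times4},\ 2-r,\ 0,\ 0,\dots\big).$$
Here $1-w\ge w/2$, and $0\le2-r=1-a+w/2\le w/2$. Also $w/2\ge1-1/\sqrt2>0.29$, whereas
$$w_{(1,2)}=1-\frac3{\sqrt{a^2+1}+\sqrt{a^2+4}}\le\frac{8-\sqrt{52}}3<0.27,$$
$$w_{(2,1)}=\big(\sqrt{a^2+1}-a\big)-\big(\sqrt{4a^2+1}-2a\big)\le\sqrt2-1-\frac{\sqrt{73}-8}3<0.24.$$
So the three largest entries of the last vector are $1-w,\ w/2,\ w/2$, and the vector is reduced. By (P3) and Theorem B, $B(r)$ almost embeds.

If $a\ge4/3$, then $D^*K_{a,1}\supset D^*K_{4/3,1}$, so the width is at least $2$. In both cases the lower bound matches the upper bound.

### 7.2 Full packings

Let $a=b=1$ and $r=\sqrt{\pi/N}$. Then $w=2-\sqrt2$, and the other weights are at most $1+\sqrt2-\sqrt5<0.18$. The vector
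$$(3;\ 1^{\times5},\ r^{\times N},\ w,\ w,\dots)$$
has square zero. For $N\ge4$ we have $r<1$, so it is reduced.

For $N=2,3$ we use the Cremona equivalence
$$(3u;\ u^{\times5},\ u+s,\ u+t)\sim(3u';\ u'^{\times5},\ u'-s,\ u'-t),\qquad u'=u-s-t. \tag{7.1}$$
It results from moves on $(u+s,u+t,u)$, then $(u,u,u)$, then $(u-s,u-t,u)$. Write $r=1+t$.

For $N=3$, three applications of (7.1) change $u$ and the three entries $r$ as follows:

| $u$ | entries |
|---|---|
| $1$ | $1+t,\ 1+t,\ 1+t$ |
| $1-2t$ | $1-3t,\ 1-3t,\ 1+t$ |
| $1-4t$ | $1-3t,\ 1-3t,\ 1-7t$ |
| $1-6t$ | $1-7t,\ 1-7t,\ 1-7t$ |

Since $0<t<0.024$, we have $1-6t>w$, and the final vector is reduced.

For $N=2$, applying (7.1) to $(r,r)$ gives $u=1-2t=0.493\ldots$ and two entries $1-3t=0.240\ldots$. Applying it next to $(w,w)$ gives $u=0.308\ldots$ and two entries $0.216\ldots$. All entries after the first now lie in $[0,u]$, so the vector is reduced.

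By (P3) and Theorem B, the balls almost embed in every case. This proves Theorem C. ∎

## 8. The value stated in [MR]

**An elementary check.** We show directly, without holomorphic curves, that $c_{\rm Gr}(D^*K_{1,1})\ge\sqrt2$.

Put $s=1/\sqrt2$, so that the square $|p|,|q|<s$ lies in the unit disk. A centered disk of any area $A<2s$ embeds into the rectangle $\{|x|<\frac12,\ |p|<s\}$ by an area-preserving map commuting with $-1$. Let $(\varphi,F)\in\mathbb R/\mathbb Z\times(0,A)$ be angle and action coordinates on the punctured disk. In these coordinates $\sigma$ is
$$(\varphi,y)\mapsto(\varphi+\tfrac12,\ y+\tfrac12).$$
The quotient has angles $\varphi\pm y$ and actions $u_\pm=(F\pm q)/2$. Hence $D^*K_{1,1}$ contains
$$T^2\times\{0<u_++u_-<A,\ |u_+-u_-|<s\}.$$
As $A\to2s$, these planar regions exhaust the diamond $|u_+-\frac s2|+|u_--\frac s2|<s$.

Every $B(r)$ with $r<2s$ embeds into the product of $(0,1)^2$ with this diamond [LMS, §4]. To see this, take the product of two area-preserving embeddings $\zeta\mapsto(\theta,u)\in(0,1)\times\mathbb R$ satisfying $|u-\frac s2|\le\frac12\pi|\zeta|^2+\varepsilon$. So the width is at least $2s=\sqrt2$.

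**The gap.** To bound the width above by $1$, [MR] apply their obstruction theorem to
$$\Lambda'=h^1_{(0,-1)}h^2_{(0,-1)}\,e_{(0,-1)}^k\,e_{(1,0)}\,e_{(0,1)}^{k+1}.$$
They exclude nontrivial factorizations of $\Lambda'$ because the factors would share the orbit $e_{(0,1)}$. However, the relevant clause of that theorem forbids shared elliptic orbits only among the factors of the generator on the boundary of the *ball*. It does not exclude the factorization
$$\Lambda'=\big(e_{(0,-1)}e_{(0,1)}\big)^k\cdot\big(h^1_{(0,-1)}h^2_{(0,-1)}e_{(1,0)}e_{(0,1)}\big),$$
paired with the factorization $e_{1,0}^k\cdot e_{1,1}$ on the ball.
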